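\documentclass[11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fin}{f_{\mathrm{in}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\title[Propagation of chaos for the Motsch--Tadmor model]{A short proof of uniform-in-time propagation of chaos for the Motsch--Tadmor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kldiashvili, Rossi and Trussardi recently showed that the Motsch--Tadmor model with a uniformly positive influence function propagates chaos uniformly in time, at rate $\sqrt{k/N}$, in the frame of the consensus velocity. We give a short proof of their theorem which makes no use of reversibility. It rests on one observation: the classical contraction of the diameter also holds for a trimmed diameter, which is equivalent to the standard deviation uniformly in the number of agents.
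\end{abstract}
\maketitle

\section{Introduction}

This note concerns the \emph{Motsch--Tadmor model} of flocking, in which $N$ agents with positions $X_i(t)\in\R^d$ and velocities $V_i(t)\in\R^d$ evolve by
\begin{equation}\label{eq:MT}
\dot X_i=V_i,\qquad
\dot V_i=\sum_{j=1}^N a_{ij}\,(V_j-V_i),\qquad
a_{ij}:=\frac{\varphi(|X_i-X_j|)}{\sum_{\ell=1}^N\varphi(|X_i-X_\ell|)},
\end{equation}
for a given positive \emph{influence function} $\varphi$. Motsch and Tadmor~\cite{MT11} obtained it from the Cucker--Smale model~\cite{CS07} by normalizing the total influence on each agent. The matrix $(a_{ij})$ is then stochastic but in general not symmetric, so momentum is not conserved and the usual energy estimate is lost.

Flocking is proved instead through the contraction of the velocity diameter; see~\cite{MT11,MT14} for particles and~\cite{Tan17,HW26} for the kinetic equation. This argument goes back to the ergodicity coefficient of Dobrushin~\cite{Dob56}. For the Cucker--Smale model, Ha, Kim and Zhang~\cite{HKZ18} turned flocking into uniform-in-time stability and a uniform mean-field limit, and quantitative propagation of chaos was studied by Nguyen and Shvydkoy~\cite{NS21} and by Gerber and Vaes~\cite{GV25}. For a time-discrete version of \eqref{eq:MT}, Ha, Hoffmann, Kim and Yoon~\cite{HHKY24} obtained uniform-in-time estimates on the unweighted $\ell^2$ norm of the relative velocities, under a smallness condition on the data.

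Uniform-in-time propagation of chaos for \eqref{eq:MT} is due to Kldiashvili, Rossi and Trussardi~\cite{KRT26}, and theirs is the only earlier proof we know of. They show that $(a_{ij})$ is reversible with respect to a time-dependent distribution and bound the logarithmic derivative of that distribution. They then derive coupled differential inequalities for two weighted variances, and control a weighted mean by a further argument.

Here we reach the same theorem with the diameter argument alone. The apparent obstacle is that a forcing term enters the diameter estimate through its maximum over the agents, while the law of large numbers controls its mean square. We therefore replace the diameter by a \emph{trimmed diameter}: the largest root-mean-square distance between two agents drawn independently from probability weights of size $O(1/N)$. This seminorm does not depend on time, it is equivalent to the standard deviation, and it contracts for the same reason as the diameter. What remains is one error term and one scalar Gr\"onwall inequality, which together bound the difference of the \emph{accelerations}. The estimate in the moving frame follows by integration.

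The moving frame, and the use of the synchronous coupling (see~\cite{Szn91}) with relative discrepancies in this problem, are taken from~\cite{KRT26}. Closing a stability estimate by means of the integrable coefficients that flocking provides is the strategy of~\cite{HKZ18}. Optimizing over weights of bounded density is the device behind the zonoid trimming of Koshevoy and Mosler~\cite{KM97}, and adapting a norm or seminorm to a whole family of matrices is a classical idea~\cite{RS60,DSBV22}. We have not seen these last two combined as in Lemma~\ref{lem:main} below.

Section~\ref{sec2} fixes the assumptions and states the results. Section~\ref{sec3} contains the contraction lemma and deduces consensus from it. Propagation of chaos is proved in Section~\ref{sec4}.

\section{Setting and main results}\label{sec2}

Throughout, $\varphi$ is Lipschitz on $\R_+$ with constant $L$, and
\begin{equation}\label{eq:bounds}
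0<m\le\varphi\le M<\infty,\qquad \eta:=\frac mM\in(0,1].
\end{equation}
In particular $\eta\le Na_{ij}\le1/\eta$, and \eqref{eq:MT} has a unique global solution for all initial data. The associated kinetic equation is
\begin{equation}\label{eq:kin}
\begin{gathered}
\partial_tf_t+v\cdot\nabla_xf_t+\nabla_v\cdot\bigl((u(t,x)-v)f_t\bigr)=0,\\
u(t,x):=\frac{\int\varphi(|x-y|)\,v\dd f_t(y,v)}{\int\varphi(|x-y|)\dd f_t(y,v)}.
\end{gathered}
\end{equation}
Its initial datum $\fin$ is a compactly supported probability measure on $\R^d\times\R^d$, and $D$ denotes the diameter of the velocity support of $\fin$.

By a solution we mean a weakly continuous curve of probability measures that satisfies \eqref{eq:kin} in the sense of distributions and whose supports stay bounded on bounded time intervals. This includes the regular solutions with $\fin\in C^1_{\mathrm c}$ considered in~\cite{KRT26}. On bounded time intervals, $u$ is then continuous, bounded, and uniformly Lipschitz in $x$. Hence the characteristics
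\begin{equation}\label{eq:char}
\partial_t\bar X=\bar V,\qquad \partial_t\bar V=u(t,\bar X)-\bar V,\qquad (\bar X,\bar V)(0,z)=z\in\R^d\times\R^d,
\end{equation}
are globally defined, and $f_t$ is the push-forward of $\fin$ under $(\bar X,\bar V)(t,\cdot)$. This is the standard representation of solutions to a continuity equation with Lipschitz vector field~\cite[Proposition 8.1.8]{AGS08}.

The first statement is the known flocking estimate~\cite{MT14,Tan17}. We include its proof, since it comes with the lemma that we need anyway.

\begin{proposition}[Velocity consensus]\label{prop}
Assume \eqref{eq:bounds} and let $f_t$ solve \eqref{eq:kin}. Then
\begin{equation}\label{eq:flock}
|\bar V(t,z)-u(t,x)|\le D\e^{-\eta t}\qquad\text{for all } z\in\supp\fin,\ x\in\R^d,\ t\ge0,
\end{equation}
and the velocities $\bar V(t,z)$, $z\in\supp\fin$, have a common limit $\mathbf v^f_\infty$ as $t\to\infty$.

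Likewise, every solution of \eqref{eq:MT} with initial data in $\supp\fin$ satisfies $|\dot V_i(t)|\le D\e^{-\eta t}$, and its velocities have a common limit $\mathbf V^N_\infty$.
\end{proposition}

Any weighted average of the velocities converges to the same limit, so these are the consensus velocities of~\cite{KRT26}.

Now let $Z_1,\dots,Z_N$ be independent with law $\fin$. Let $(X_i,V_i)_{i\le N}$ solve \eqref{eq:MT} with initial data $(Z_i)_{i\le N}$, so that its law is the solution of the Liouville equation with datum $\fin^{\otimes N}$. Set $(\bar X_i,\bar V_i)(t):=(\bar X,\bar V)(t,Z_i)$; these pairs are independent with law $f_t$. In their respective moving frames, the two systems are
\[
Y_i(t):=\bigl(X_i(t)-t\mathbf V^N_\infty,\ V_i(t)-\mathbf V^N_\infty\bigr),\qquad
\bar Y_i(t):=\bigl(\bar X_i(t)-t\mathbf v^f_\infty,\ \bar V_i(t)-\mathbf v^f_\infty\bigr).
\]
We write $\widetilde F^N_{k,t}$ for the law of $(Y_1(t),\dots,Y_k(t))$, $\widetilde f_t$ for the law of $\bar Y_1(t)$, and $\mathcal W_2$ for the quadratic Wasserstein distance.

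\begin{theorem}[Uniform-in-time propagation of chaos]\label{thm}
Assume \eqref{eq:bounds} and let $f_t$ solve \eqref{eq:kin}. For all $1\le k\le N$,
\begin{equation}\label{eq:main}
\sup_{t\ge0}\,\mathcal W_2\bigl(\widetilde F^N_{k,t},\widetilde f_t^{\otimes k}\bigr)\le C\sqrt{\frac kN},
\qquad
C:=\frac{14D}{\eta^6}\exp\Bigl(\frac{4LD}{m\eta^3}\Bigr).
\end{equation}
More precisely, for every $i\le N$,
\begin{equation}\label{eq:path}
\E\,\sup_{t\ge0}|Y_i(t)-\bar Y_i(t)|^2\le\frac{C^2}{N}.
\end{equation}
\end{theorem}

Estimate \eqref{eq:main} contains \cite[Theorem 2.1]{KRT26}. As there, the data need not be small and the constant does not depend on the spatial support of $\fin$.

\section{Consensus and linear stability: proof of Proposition~\ref{prop}}\label{sec3}

Let $\mu$ be a probability measure on a compact metric space $S$. For a continuous map $w:S\to\R^d$, define the seminorms
\[
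\diam(w):=\max_{y,y'\in S}|w(y)-w(y')|,\qquad
\sigma(w):=\Bigl(\iint|w(y)-w(y')|^2\dd\mu(y)\dd\mu(y')\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:main}
Let $a_t(z,y)$ be a continuous kernel on $\R_+\times S\times S$ with
\[
\eta\le a_t(z,y)\le\frac1\eta,\qquad \int a_t(z,y)\dd\mu(y)=1,
\]
and put $A_tw(z):=\int a_t(z,y)w(y)\dd\mu(y)$. Suppose that $w_t(z)$ and $g_t(z)$ are continuous in $(t,z)$ and satisfy $\partial_tw_t=A_tw_t-w_t+g_t$.
\begin{enumerate}
\item If $g=0$, then $\diam(w_t)\le\e^{-\eta t}\diam(w_0)$.
\item If $w_0=0$, then $\displaystyle\sigma(w_t)\le\frac2\eta\int_0^t\e^{-\eta(t-s)}\sigma(g_s)\dd s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of probability densities with respect to $\mu$ that are bounded by $2/\eta$. The \emph{trimmed diameter} is
\[
[w]:=\sup_{p,q\in\mathcal P}\Bigl(\iint|w(y)-w(y')|^2\,p(y)q(y')\dd\mu(y)\dd\mu(y')\Bigr)^{1/2}.
\]
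It is a supremum of seminorms, hence a seminorm. Clearly $[w]\le\diam(w)$, and since $1\in\mathcal P$,
\begin{equation}\label{eq:equiv}
\sigma(w)\le[w]\le\frac2\eta\,\sigma(w).
\end{equation}

Fix $t$. Since $0\le a_t-\eta\le\frac1\eta-\eta\le(1-\eta)\frac2\eta$, we can write $a_t(z,\cdot)=\eta+(1-\eta)p_z$ with $p_z\in\mathcal P$ (take $p_z=1$ if $\eta=1$). The constant part cancels in differences:
\[
A_tw(z)-A_tw(z')=(1-\eta)\iint\bigl(w(y)-w(y')\bigr)\,p_z(y)p_{z'}(y')\dd\mu(y)\dd\mu(y').
\]
By Cauchy--Schwarz, the right-hand side has norm at most $(1-\eta)[w]$. Therefore
\[
[A_tw]\le\diam(A_tw)\le(1-\eta)[w]\le(1-\eta)\diam(w),
\]
so $A_t$ contracts both $\diam$ and $[\,\cdot\,]$ by the factor $1-\eta$.

Let $|\cdot|_*$ be either of these two seminorms. From $\partial_t(\e^tw_t)=\e^t(A_tw_t+g_t)$ we get
\[
\e^t|w_t|_*\le|w_0|_*+\int_0^t\e^s\bigl((1-\eta)|w_s|_*+|g_s|_*\bigr)\dd s,
\]
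and Gr\"onwall's inequality gives
\[
|w_t|_*\le\e^{-\eta t}|w_0|_*+\int_0^t\e^{-\eta(t-s)}|g_s|_*\dd s .
\]
For $\diam$ this yields (1). For $[\,\cdot\,]$, together with \eqref{eq:equiv}, it yields (2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take $S=\supp\fin$, $\mu=\fin$, $w_t=\bar V(t,\cdot)$ and
\[
a_t(z,y)=\frac{\varphi(|\bar X(t,z)-\bar X(t,y)|)}{\int\varphi(|\bar X(t,z)-\bar X(t,y')|)\dd\fin(y')}.
\]
Then \eqref{eq:char} reads $\partial_tw_t=A_tw_t-w_t$, so $\diam(w_t)\le D\e^{-\eta t}$ by Lemma~\ref{lem:main}(1). As $u(t,x)$ is an average of values of $w_t$, \eqref{eq:flock} follows. In particular $|\partial_t\bar V|\le D\e^{-\eta t}$, so every velocity converges, and the limits agree because the diameter tends to zero. For the particles, argue in the same way with the uniform measure on $S=\{1,\dots,N\}$ and the kernel $Na_{ij}$.
\end{proof}

\section{Uniform-in-time propagation of chaos: proof of Theorem~\ref{thm}}\label{sec4}

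Set $\delta X_i:=X_i-\bar X_i$, $\delta V_i:=V_i-\bar V_i$ and $\bar U_i:=u(t,\bar X_i)$. The differences $\delta X_i$, $\delta V_i$ vanish at $t=0$, and subtracting \eqref{eq:char} from \eqref{eq:MT} gives
\begin{equation}\label{eq:diff}
\delta\dot V_i=\sum_{j=1}^Na_{ij}(\delta V_j-\delta V_i)+\mathcal E_i,\qquad
\mathcal E_i:=\sum_{j=1}^Na_{ij}(\bar V_j-\bar U_i).
\end{equation}
Here $a_{ij}$ is always evaluated along the interacting system. For each realization, \eqref{eq:diff} is the equation of Lemma~\ref{lem:main} for the uniform measure on $\{1,\dots,N\}$ and the kernel $Na_{ij}$. In this case $\sigma(w)^2=N^{-2}\sum_{i,j}|w_i-w_j|^2$.

Let $\|\xi\|:=(\E|\xi|^2)^{1/2}$, and define
\[
\omega(t):=\|\sigma(\delta V(t))\|,\qquad
h(t):=\frac1{\eta\sqrt N}+\frac Lm\int_0^t\omega(s)\dd s .
\]
The accelerations are bounded by Proposition~\ref{prop}, so $\omega$ is finite and continuous, and $h$ is $C^1$ and nondecreasing. Permuting the $Z_i$ permutes both systems, so all the families indexed by $i$ are exchangeable. With the Cauchy--Schwarz and triangle inequalities, this gives
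\begin{equation}\label{eq:exch}
\Bigl\|\frac1N\sum_{j=1}^N|\delta V_j-\delta V_1|\Bigr\|\le\omega,\qquad
\|\sigma(\mathcal E)\|\le2\|\mathcal E_1\|.
\end{equation}

\subsection{Step 1: Error estimate}
We claim that
\begin{equation}\label{eq:err}
\|\mathcal E_1(t)\|\le D\e^{-\eta t}h(t).
\end{equation}
Put $\xi_j:=\varphi(|\bar X_1-\bar X_j|)(\bar V_j-\bar U_1)$. The weights $a_{1j}$ have a common denominator, which is at least $mN$, and $|\bar V_j-\bar U_1|\le D\e^{-\eta t}$ by \eqref{eq:flock}. Hence
\begin{align*}
|\mathcal E_1|
&\le\frac1{mN}\Bigl|\sum_{j=1}^N\varphi(|X_1-X_j|)(\bar V_j-\bar U_1)\Bigr|\\
&\le\frac1{mN}\Bigl|\sum_{j=1}^N\xi_j\Bigr|+\frac{LD\e^{-\eta t}}{m}\cdot\frac1N\sum_{j=1}^N|\delta X_j-\delta X_1| .
\end{align*}
Each $\xi_j$ depends only on $Z_1$ and $Z_j$. For $j\ge2$, the definition of $u$ gives
\[
\E[\xi_j\mid Z_1,\dots,Z_{j-1}]=\int\varphi(|\bar X_1-y|)\bigl(v-u(t,\bar X_1)\bigr)\dd f_t(y,v)=0 .
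\]
So $\xi_1,\dots,\xi_N$ are orthogonal in $L^2$, and $\|\sum_j\xi_j\|\le\sqrt N\,MD\e^{-\eta t}$. Moreover, $\delta X_j(t)=\int_0^t\delta V_j\dd s$, so by \eqref{eq:exch} and Minkowski's inequality the average $\frac1N\sum_j|\delta X_j-\delta X_1|$ has norm at most $\int_0^t\omega\dd s$. This proves \eqref{eq:err}.

\subsection{Step 2: Gr\"onwall estimate}
Apply Lemma~\ref{lem:main}(2) to \eqref{eq:diff} and take $L^2$ norms. By \eqref{eq:exch}, \eqref{eq:err} and the monotonicity of $h$,
\begin{equation}\label{eq:omega}
\omega(t)\le\frac4\eta\int_0^t\e^{-\eta(t-s)}\|\mathcal E_1(s)\|\dd s\le\frac{4D}\eta\,t\e^{-\eta t}h(t).
\end{equation}
Thus $h'(t)\le\frac{4LD}{m\eta}\,t\e^{-\eta t}h(t)$. Since $\int_0^\infty t\e^{-\eta t}\dd t=\eta^{-2}$, it follows that
\[
h(t)\le\frac K{\sqrt N}\quad\text{for all }t\ge0,\qquad K:=\frac1\eta\exp\Bigl(\frac{4LD}{m\eta^3}\Bigr).
\]
We return to \eqref{eq:diff}. Using $a_{1j}\le1/(\eta N)$ and \eqref{eq:exch}--\eqref{eq:omega}, we obtain
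\begin{equation}\label{eq:acc}
\|\delta\dot V_1(t)\|\le\frac{\omega(t)}\eta+\|\mathcal E_1(t)\|\le\frac{DK}{\sqrt N}\Bigl(1+\frac{4t}{\eta^2}\Bigr)\e^{-\eta t}.
\end{equation}

\subsection{Step 3: Conclusion}
By Proposition~\ref{prop}, $\delta V_1(t)$ converges to $\Delta:=\mathbf V^N_\infty-\mathbf v^f_\infty$ and $\delta\dot V_1$ decays exponentially. Since $\delta X_1(0)=0$, the two components of $Y_1(t)-\bar Y_1(t)$ are
\[
\delta V_1(t)-\Delta=-\int_t^\infty\delta\dot V_1(s)\dd s,\qquad
\delta X_1(t)-t\Delta=-\int_0^\infty\min\{s,t\}\,\delta\dot V_1(s)\dd s .
\]
Hence $\sup_t|Y_1(t)-\bar Y_1(t)|\le\int_0^\infty(1+s)|\delta\dot V_1(s)|\dd s$. Minkowski's inequality and \eqref{eq:acc} give
\[
\Bigl\|\sup_{t\ge0}|Y_1(t)-\bar Y_1(t)|\Bigr\|
\le\frac{DK}{\sqrt N}\Bigl(\frac1\eta+\frac1{\eta^2}+\frac4{\eta^4}+\frac8{\eta^5}\Bigr)
\le\frac{14DK}{\eta^5\sqrt N}=\frac C{\sqrt N}.
\]
By exchangeability, this is \eqref{eq:path}. Finally, $(Y_i(t))_{i\le k}$ and $(\bar Y_i(t))_{i\le k}$ form a coupling of $\widetilde F^N_{k,t}$ and $\widetilde f_t^{\otimes k}$, so
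\[
\mathcal W_2^2\bigl(\widetilde F^N_{k,t},\widetilde f_t^{\otimes k}\bigr)\le\sum_{i=1}^k\E|Y_i(t)-\bar Y_i(t)|^2\le C^2\,\frac kN ,
\]
which is \eqref{eq:main}. \qed

\begin{remark}
The symmetry of $\varphi(|x-y|)$ was never used. The theorem and its proof remain valid with $\psi(x-y)$ in place of $\varphi(|x-y|)$, for any $L$-Lipschitz function $\psi:\R^d\to[m,M]$, even or not. The weights are then in general not reversible.
\end{remark}

\end{document}
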